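\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\un}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\risk}{\mathcal{L}}
\newcommand{\hn}[1]{\|#1\|_{\cH}}
\newcommand{\sn}[1]{\|#1\|_{\infty}}
\newcommand{\fho}{\widehat{f}^{\,\mathrm{ho}}_{T}}
\newcommand{\fag}{\widehat{f}^{\,\mathrm{ag}}_{\cT}}
\newcommand{\fmv}{\widehat{f}^{\,\mathrm{mv}}_{\cT}}
\newcommand{\wt}{\widehat{t}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\wj}{\widehat{\jmath}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{lemma}{Lemma}[section]
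\newtheorem{Theorem}[lemma]{Theorem}
\newtheorem{Definition}[lemma]{Definition}

\title{A Short Proof of the Oracle Inequality\\ for Aggregated Hold-Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillard, Arlot and Lerasle proved an oracle inequality for aggregated hold-out
(Agghoo) in regularized kernel regression with a Lipschitz loss, in which neither
the response nor the predictors need a uniform bound.
We derive it from three lemmas, each proved in a few lines.
The main one controls the whole regularization path by comparing the norm of each
estimator with the norm of one deterministic function.
No empirical process theory is needed.
The resulting inequality has fewer assumptions and a smaller remainder than the
original. The companion result for majority voting in binary classification is
obtained along the way.
\end{abstract}

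\section{Introduction}

A kernel method is only as good as its regularization parameter, and this parameter
has to be chosen from the data. The hold-out does so by fitting every candidate on
one part of the sample and comparing the fits on the other part
\cite{ArlotCelisse}. For bounded losses, it is known to do almost as well as the best
candidate \cite[Chapter~8]{Massart}, and the proof takes less than a page
\cite{BlanchardMassart}. Kernel estimators are not bounded uniformly in their
regularization parameter, so they are usually clipped before this theory is applied
\cite{SteinwartChristmann}.

\paragraph{Aggregated hold-out (Agghoo)}
Agghoo runs the hold-out on several splits and returns the mean of the winners.
The main theorem of Maillard, Arlot and Lerasle \cite[Theorem~4.3]{MAL} is an oracle
inequality for this procedure, applied to \emph{unclipped} kernel estimators with a
convex Lipschitz loss.\footnote{Statement numbers, and all comparisons with
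\cite{MAL}, refer to the arXiv version of September 2019.}
Their key observation is that two estimators with small excess risk are close in
supremum norm, so that a local bound can stand in for a uniform one.
A related result for sparse regression is given in \cite{Maillard}.

The proof in \cite{MAL}, which is the only one we know, has two parts.
The local bound is obtained from a uniform control of the empirical process over
pairs of functions. This takes symmetrization, contraction, the bounded difference
inequality, a union bound over the grid, a peeling lemma with numerically tuned
constants, and a projection inequality along the regularization path.
The bound is then fed into a general theorem on the hold-out, which combines two
deviation inequalities and leaves four remainder terms, each defined by a
fixed-point equation.

\paragraph{Contributions}
We keep the observation of \cite{MAL} and replace both parts of their proof.
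Let $\bar t$ minimize the population risk penalized with the smallest parameter of
the grid.
\begin{enumerate}
\item If an estimator has smaller norm than $\bar t$, strong convexity of the
\emph{population} criterion bounds its distance to $\bar t$ by its excess risk.
If it has larger norm, strong convexity of the \emph{empirical} criterion bounds
this distance by a random variable $\Delta$ that does not depend on the estimator
(Lemma~\ref{lem.path}).
\item Only the mean of $\Delta$ matters, and it is bounded by replacing one
observation (Lemma~\ref{lem.stab}).
\item The excess risk of each candidate is bounded in terms of the probability that
the hold-out selects it, by one application of Markov's inequality
(Lemma~\ref{lem.select}). Each candidate is treated at its own scale, so there is no
fixed point to solve and no tail to integrate.
\end{enumerate}
The first step is the new one; to our knowledge, it has not been used before.
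The other two rely on known ideas, which we reprove in the form needed here.
The second is the stability argument of Bousquet and Elisseeff
\cite{BousquetElisseeff}, as used by Shalev-Shwartz et al.\ \cite{SSSS}.
The third is the Cram\'er--Chernoff analysis of empirical risk minimization
\cite{MehtaWilliamson}, \cite[Section~7.1]{vanErven}, with the cost of selection
measured by an entropy, as in \cite{RussoZou}.

\medbreak
Sections~\ref{sec.setting} and~\ref{sec.agghoo} fix the notation.
The results are stated in Section~\ref{sec.results} and discussed in
Section~\ref{sec.discussion}. The Appendix contains the proofs, which use no result
of \cite{MAL}.

\section{Setting and Definitions}\label{sec.setting}

\subsection{Risk minimization}
Let $(X,Y)$ have distribution $P$ on $\cX\times\bR$. A predictor is a measurable
function $t:\cX\to\bR$. Given a loss $g:\bR^2\to\bR$, write $g\circ t$ for the function
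$(x,y)\mapsto g(t(x),y)$. The risk $\risk_g(t)=P(g\circ t)$ takes values in
$\bR\cup\{+\infty\}$ and is assumed to have a finite minimum over all predictors,
reached at $s$. The excess risk is $\ell(s,t)=\risk_g(t)-\risk_g(s)$.

The sample $D_n=(\xi_i)_{1\leq i\leq n}$ consists of independent copies of $(X,Y)$, and
$P_n$ is its empirical measure. A learning rule maps samples to predictors.
Losses, kernels, learning rules and tie-breaking rules are assumed measurable.

\subsection{Regularized kernel estimators}
Let $K$ be a positive-definite kernel on $\cX$, with reproducing kernel Hilbert space
$\cH$, and let $c:\bR^2\to\bR$ be a training loss, convex in its first argument.
For $\lambda>0$, define the learning rule
\begin{equation}\label{eq.rule}
\cA_\lambda(D_{k})=\argmin_{t\in\cH}\bigl\{P_{k}(c\circ t)+\lambda\hn{t}^2\bigr\}
\enspace .
\end{equation}

\section{Hold-Out and Aggregated Hold-Out (Agghoo)}\label{sec.agghoo}

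Fix $n_t\in\{1,\dots,n-1\}$ and set $n_v=n-n_t$. Throughout, $\cT$ is a nonempty
collection of subsets of $\{1,\dots,n\}$ of size $n_t$, independent of $D_n$.

\begin{Definition}\label{def.agghoo}
Let $(\cA_j)_{j\in\cM}$ be a finite family of learning rules. For $T\in\cT$, the
hold-out predictor $\fho$ is one of the predictors $\cA_j((\xi_i)_{i\in T})$, $j\in\cM$,
chosen to minimize $t\mapsto\sum_{i\notin T}(g\circ t)(\xi_i)$. The Agghoo predictor is
\[
\fag=\frac1{|\cT|}\sum_{T\in\cT}\fho \enspace .
\]
For $\{0,1\}$-valued rules, the Majhoo classifier $\fmv$ is a pointwise majority vote
among $(\fho)_{T\in\cT}$, with ties broken arbitrarily.
\end{Definition}

\section{Theoretical results}\label{sec.results}

\subsection{Agghoo in regularized kernel regression}

The two hypotheses below are those of \cite{MAL}. The first compares the training
loss with the evaluation loss, and holds with $C=1$ when they are equal.
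The second is a variance bound.

\medbreak\noindent
Hypothesis $Comp_C(g,c)$: the predictor $s$ also minimizes $\risk_c$, and every
predictor $t$ satisfies $\risk_c(t)-\risk_c(s)\leq C\,\ell(s,t)$.

\medbreak\noindent
Hypothesis $SC_{\rho,\nu}$: with
$\ell_X(u)=\bE[g(u,Y)\,|\,X]-\inf_{v\in\bR}\bE[g(v,Y)\,|\,X]$, for all $u,v\in\bR$,
\[
\bE\bigl[(g(u,Y)-g(v,Y))^2\,\big|\,X\bigr]
\leq\bigl[\rho\vee(\nu|u-v|)\bigr]\bigl[\ell_X(u)+\ell_X(v)\bigr] \enspace .
\]

\begin{Theorem}\label{thm.rkhs}
Suppose that $\kappa=\sup_xK(x,x)$ is finite, that $c$ and $g$ are convex and
$L$-Lipschitz in their first argument, and that $Comp_C(g,c)$ and $SC_{\rho,\nu}$ hold
with $C>0$ and $\rho,\nu\geq0$. Let $\Lambda\subset(0,+\infty)$ be finite and nonempty,
and put $\lambda_m=\min\Lambda$ and $M=L\vee\nu$. For every $\theta\in(0,1]$, Agghoo
applied to the rules $(\cA_\lambda)_{\lambda\in\Lambda}$ of Equation~\eqref{eq.rule}
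satisfies
\begin{equation}\label{eq.main}
\begin{split}
(1-\theta)\,\bE\bigl[\ell(s,\fag)\bigr]
&\leq(1+\theta)\,\bE\Bigl[\min_{\lambda\in\Lambda}
\ell\bigl(s,\cA_\lambda(D_{n_t})\bigr)\Bigr]\\
&\quad+\frac{2\rho\log|\Lambda|}{\theta n_v}
+\frac{8M^2\kappa C\log^2(\mathrm{e}|\Lambda|)}{\theta^3\lambda_mn_v^2}
+\frac{4ML\kappa\log|\Lambda|}{\theta\lambda_mn_v\sqrt{n_t}} \enspace .
\end{split}
\end{equation}
\end{Theorem}

The proof is in Appendix~\ref{app.rkhs}.
Theorem~\ref{thm.rkhs} contains \cite[Theorem~4.3]{MAL}. Indeed, as soon as $n_v\geq3$
we have $1\leq\log(\mathrm{e}|\Lambda|)\leq\log(n_v|\Lambda|)$, so the second line of
Equation~\eqref{eq.main} is at most
\[
\max\left\{6\rho\,\frac{\log(n_v|\Lambda|)}{\theta n_v},\;
b_1\frac{\log^2(n_v|\Lambda|)}{\theta^3\lambda_mn_v^2},\;
b_2\frac{\log^{3/2}(n_v|\Lambda|)}{\theta\lambda_mn_v\sqrt{n_t}}\right\}
\]
with $b_1=24M^2\kappa C$ and $b_2=12ML\kappa$. This is the remainder of \cite{MAL},
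where the constants $6$, $24$ and $12$ are $18$, $289$ and $289$, and where it is also
required that $n_v\geq100$ and $3\leq|\Lambda|\leq\mathrm{e}^{\sqrt{n_v}}$.

\subsection{Classification}

Lemma~\ref{lem.select} also gives the second result of \cite{MAL}, under the margin
condition of Mammen and Tsybakov \cite{MammenTsybakov}.

\begin{Theorem}\label{thm.classif}
Let $Y$ and the predictors take values in $\{0,1\}$, let $g(u,y)=\un\{u\neq y\}$ and
$\eta(X)=\bP(Y=1\,|\,X)$. Suppose that, for some $\beta\geq0$ and $r\geq1$,
$\bP(|2\eta(X)-1|\leq\delta)\leq r\delta^\beta$ for all $\delta>0$.
Then, for any finite family $(\cA_j)_{j\in\cM}$,
\[
\bE\bigl[\ell(s,\fmv)\bigr]
\leq3\,\bE\Bigl[\min_{j\in\cM}\ell\bigl(s,\cA_j(D_{n_t})\bigr)\Bigr]
+\frac{13\,r^{\frac1{\beta+2}}\log(\mathrm{e}|\cM|)}{n_v^{\frac{\beta+1}{\beta+2}}}
\enspace .
\]
\end{Theorem}

This is \cite[Theorem~4.5]{MAL} with $13$ in place of $29$. The proof is in
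Appendix~\ref{app.classif}.

\section{Discussion}\label{sec.discussion}

Uniformity over $\lambda$ is the reason why \cite{MAL} needs a supremum of the empirical
process. In Lemma~\ref{lem.path} it comes from a deterministic comparison, valid for all
$\lambda\geq\lambda_m$ at once. The training sample then enters the remainder only
through $\sqrt{\Delta}$, which explains both why a first moment is enough and why the
power $3/2$ of the logarithm disappears.

Our bounds are in expectation, like the two theorems they recover. We do not reprove
the general deviation inequality \cite[Theorem~A.2]{MAL}, which is no longer needed
for them. As in \cite{MAL}, Agghoo is bounded through the hold-out, so the gain due to
averaging is not quantified.

\appendix

\section{A general lemma}\label{app.general}

Let $(t_j)_{j\in\cM}$ be a finite family of deterministic predictors with finite excess
risks $\ell_j=\ell(s,t_j)$, the smallest being $\ell_*=\ell(s,t_*)$. Let $\wj$ minimize
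$P_{n_v}(g\circ t_j)$, where $P_{n_v}$ is the empirical measure of $n_v$ independent
copies of $(X,Y)$. Set
\[
Z_j=g\circ t_j-g\circ t_*
\qquad\text{and}\qquad
h_j=-\log\bP(\wj=j)\in[0,+\infty] \enspace .
\]

\begin{lemma}\label{lem.select}
For every $j\in\cM$ and every $a>0$ such that $\sn{Z_j}\leq a$,
\begin{equation}\label{eq.select}
\ell_j-\ell_*\leq\frac{P(Z_j^2)}{a}+\frac{a\,h_j}{n_v} \enspace .
\end{equation}
Moreover, $\bE[h_{\wj}]\leq\log|\cM|$ and $\bE[h_{\wj}^2]\leq\log^2(\mathrm{e}|\cM|)$.
\end{lemma}

\begin{proof}
If $\wj=j$, then $P_{n_v}Z_j\leq0$. By Markov's inequality and the bound
$\mathrm{e}^z\leq1+z+z^2$ on $[-1,1]$,
\[
\mathrm{e}^{-h_j}\leq\bigl(P\mathrm{e}^{-Z_j/a}\bigr)^{n_v}
\leq\exp\left(n_v\left[-\frac{PZ_j}{a}+\frac{P(Z_j^2)}{a^2}\right]\right) \enspace .
\]
Since $PZ_j=\ell_j-\ell_*$, this is Equation~\eqref{eq.select}.
Next, $\bE[\exp(h_{\wj})]$ is the number of $j$ with $\bP(\wj=j)>0$, hence at most
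$|\cM|$. The last two bounds follow by Jensen's inequality, because $\log z$ and
$(1+\log z)^2$ are concave and increasing on $[1,+\infty)$.
\end{proof}

\section{RKHS regression: proof of Theorem~\ref{thm.rkhs}}\label{app.rkhs}

\subsection{Preliminaries}

We use two textbook facts. First, $\sn{t}\leq\sqrt\kappa\,\hn{t}$ for $t\in\cH$, by the
reproducing property. Second, if $\phi:\cH\to\bR$ is convex and continuous and
$\lambda>0$, then $\Phi=\phi+\lambda\hn{\cdot}^2$ has a unique minimizer $t_\Phi$, and
\begin{equation}\label{eq.strong}
\forall t\in\cH,\qquad\lambda\hn{t-t_\Phi}^2\leq\Phi(t)-\Phi(t_\Phi) \enspace .
\end{equation}

As $g$ is Lipschitz, $\risk_g$ is either infinite at every bounded predictor, in which
case the theorem is trivial, or finite at all of them. We assume the latter; by
$Comp_C(g,c)$, the same then holds for $\risk_c$.
Integrating $SC_{\rho,\nu}$ over $X$ gives\footnote{Compute conditional expectations
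with a regular conditional law. By continuity, $SC_{\rho,\nu}$ then holds almost surely
for all $(u,v)$ at once. Also $\bE[\ell_X(t(X))]\leq\ell(s,t)$: if $t_k(x)$ is the best
prediction at $x$ among the first $k$ rationals, then
$\risk_g(s)\leq\risk_g(t_k)\downarrow\bE\bigl[\inf_v\bE[g(v,Y)\,|\,X]\bigr]$.},
for all $t,t'\in\cH$,
\begin{equation}\label{eq.var}
P\bigl[(g\circ t-g\circ t')^2\bigr]
\leq\bigl[\rho\vee(\nu\sn{t-t'})\bigr]\bigl[\ell(s,t)+\ell(s,t')\bigr] \enspace .
\end{equation}

\subsection{Control of the regularization path}

Write $\wt_\lambda=\cA_\lambda(D_{n_t})$. Consider the population and empirical criteria
at the smallest parameter,
\[
F(t)=\risk_c(t)+\lambda_m\hn{t}^2
\qquad\text{and}\qquad
\wF(t)=P_{n_t}(c\circ t)+\lambda_m\hn{t}^2 \enspace .
\]
Let $\bar t$ and $\wt=\wt_{\lambda_m}$ be their respective minimizers over $\cH$, and let
\[
\Delta=\wF(\bar t)-\wF(\wt)\geq0 \enspace .
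\]

\begin{lemma}\label{lem.path}
For every $\lambda\geq\lambda_m$,
\[
\lambda_m\hn{\wt_\lambda-\bar t}^2
\leq\max\bigl\{C\,\ell(s,\wt_\lambda),\,\Delta\bigr\} \enspace .
\]
\end{lemma}

\begin{proof}
If $\hn{\wt_\lambda}\leq\hn{\bar t}$, apply Equation~\eqref{eq.strong} to $F$, then
$Comp_C(g,c)$:
\[
\lambda_m\hn{\wt_\lambda-\bar t}^2\leq F(\wt_\lambda)-F(\bar t)
\leq\risk_c(\wt_\lambda)-\risk_c(\bar t)\leq C\,\ell(s,\wt_\lambda) \enspace .
\]
Otherwise, apply it to $\wF+(\lambda-\lambda_m)\hn{\cdot}^2$, whose minimizer is
$\wt_\lambda$:
\[
\lambda\hn{\wt_\lambda-\bar t}^2
\leq\wF(\bar t)-\wF(\wt_\lambda)
-(\lambda-\lambda_m)\bigl(\hn{\wt_\lambda}^2-\hn{\bar t}^2\bigr)
\leq\Delta \enspace . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem.stab}
$\bE[\Delta]\leq L^2\kappa/(\lambda_mn_t)$.
\end{lemma}

\begin{proof}
The inequality $\wF(\wt)\leq\wF(0)$ gives $\hn{\wt}\leq L\sqrt\kappa/\lambda_m$, so all
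expectations below are finite. For $i\leq n_t$, let $\wF^i$ and $\wt^{\,i}$ be what
$\wF$ and $\wt$ become when $\xi_i$ is replaced by an independent copy. The function
$\wF-\wF^i$ is $(2L\sqrt\kappa/n_t)$-Lipschitz on $\cH$. Adding
Equation~\eqref{eq.strong} for $\wF$ and for $\wF^i$,
\[
2\lambda_m\hn{\wt^{\,i}-\wt}^2
\leq(\wF-\wF^i)(\wt^{\,i})-(\wF-\wF^i)(\wt)
\leq\frac{2L\sqrt\kappa}{n_t}\hn{\wt^{\,i}-\wt} \enspace .
\]
Hence $(c\circ\wt^{\,i}-c\circ\wt)(\xi_i)\leq L\sqrt\kappa\,\hn{\wt^{\,i}-\wt}
\leq L^2\kappa/(\lambda_mn_t)$. Now $\bE[\wF(\bar t)]=F(\bar t)\leq\bE[F(\wt)]$, and
$\wt^{\,i}$ is independent of $\xi_i$ and distributed as $\wt$. Therefore
\[
\bE[\Delta]\leq\bE\bigl[F(\wt)-\wF(\wt)\bigr]
=\frac1{n_t}\sum_{i=1}^{n_t}\bE\bigl[(c\circ\wt^{\,i}-c\circ\wt)(\xi_i)\bigr]
\leq\frac{L^2\kappa}{\lambda_mn_t} \enspace . \qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

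By convexity, $\ell(s,\fag)$ is at most the average of the $\ell(s,\fho)$, $T\in\cT$.
Since $\cT$ is independent of $D_n$, it suffices to prove Equation~\eqref{eq.main} for
$\fho$ with $T$ fixed, say $T=\{1,\dots,n_t\}$.

Condition on $D_{n_t}$, and use the notation of Appendix~\ref{app.general} for the
family $(\wt_\lambda)_{\lambda\in\Lambda}$, so that $\fho=\wt_{\widehat\lambda}$.
Fix $\lambda$ with $h_\lambda<+\infty$. Since $\ell_*\leq\ell_\lambda$,
Lemma~\ref{lem.path} and the triangle inequality give
\[
\sn{\wt_\lambda-\wt_*}\leq B_\lambda
:=2\sqrt{\frac{\kappa C\ell_\lambda}{\lambda_m}}+2\sqrt{\frac{\kappa\Delta}{\lambda_m}}
\enspace .
\]
Let $A_\lambda=\rho+MB_\lambda$. Then $\sn{Z_\lambda}\leq A_\lambda$ because $g$ is
$L$-Lipschitz, and $P(Z_\lambda^2)\leq A_\lambda(\ell_\lambda+\ell_*)$ by
Equation~\eqref{eq.var}. Lemma~\ref{lem.select} with $a=2A_\lambda/\theta$ yields
\[
\ell_\lambda-\ell_*\leq\frac\theta2(\ell_\lambda+\ell_*)
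+\frac{2h_\lambda}{\theta n_v}
\left(\rho+2M\sqrt{\frac{\kappa C\ell_\lambda}{\lambda_m}}
+2M\sqrt{\frac{\kappa\Delta}{\lambda_m}}\right) \enspace .
\]
(If $A_\lambda=0$, then $Z_\lambda=0$ and the left-hand side is zero.)
Apply $x\sqrt{\ell_\lambda}\leq\theta\ell_\lambda/2+x^2/(2\theta)$ to the term
containing $\sqrt{\ell_\lambda}$, to get
\[
(1-\theta)\ell_\lambda\leq(1+\theta)\ell_*
+\frac{2\rho\,h_\lambda}{\theta n_v}
+\frac{8M^2\kappa C\,h_\lambda^2}{\theta^3\lambda_mn_v^2}
+\frac{4M\,h_\lambda}{\theta n_v}\sqrt{\frac{\kappa\Delta}{\lambda_m}} \enspace .
\]
This holds almost surely for $\lambda=\widehat\lambda$. Take the expectation given
$D_{n_t}$, under which $\ell_*$ and $\Delta$ are constants: by Lemma~\ref{lem.select},
$h_{\widehat\lambda}$ and $h_{\widehat\lambda}^2$ can be replaced by $\log|\Lambda|$ and
$\log^2(\mathrm{e}|\Lambda|)$. Finally, take the expectation over $D_{n_t}$.
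Lemma~\ref{lem.stab} and Jensen's inequality give
$\bE[\sqrt{\kappa\Delta/\lambda_m}]\leq L\kappa/(\lambda_m\sqrt{n_t})$, and
Equation~\eqref{eq.main} follows. \qed

\section{Classification: proof of Theorem~\ref{thm.classif}}\label{app.classif}

Conditioning on $X$ shows that
$\ell(s,t)=\bE\bigl[|2\eta(X)-1|\,\un\{t(X)\neq s(X)\}\bigr]$.
Wherever the vote differs from $s$, so do at least half of the voters. Thus
$\ell(s,\fmv)$ is at most twice the average of the $\ell(s,\fho)$, as noted in
\cite[Proposition~D.1]{MAL}.

Fix $T$, condition on the training sample, and let $t_j$ be the output of $\cA_j$.
Set $\delta=(rn_v)^{-1/(\beta+2)}\leq1$ and
\[
\varepsilon=r\delta^{\beta+1}=\frac1{\delta n_v}
=r^{\frac1{\beta+2}}\,n_v^{-\frac{\beta+1}{\beta+2}} \enspace .
\]
We have $Z_j^2=\un\{t_j\neq t_*\}\leq\un\{t_j\neq s\}+\un\{t_*\neq s\}$. Splitting
according to whether $|2\eta(X)-1|\leq\delta$ gives
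$P(Z_j^2)\leq r\delta^\beta+(\ell_j+\ell_*)/\delta$. By Lemma~\ref{lem.select} with
$a=5/\delta\geq1$,
\[
\ell_j-\ell_*\leq\tfrac15(\ell_j+\ell_*)+\bigl(\tfrac15+5h_j\bigr)\varepsilon \enspace .
\]
Taking $j=\wj$ and expectations, we obtain
\[
2\,\bE\bigl[\ell(s,\fho)\bigr]
\leq3\,\bE[\ell_*]+\bigl(\tfrac12+\tfrac{25}2\log|\cM|\bigr)\varepsilon
\leq3\,\bE[\ell_*]+13\log(\mathrm{e}|\cM|)\,\varepsilon \enspace ,
\]
which proves the theorem. \qed

\end{document}
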